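\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,tikz,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\SHive}{SHive}
\DeclareMathOperator{\wt}{wt}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\VE}{\mathrm{V}}
\title[A short proof of flagged skew saturation]{A short proof of saturation for flagged skew Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Saturation, flagged Littlewood-Richardson coefficients, skew hives, Bender-Knuth involution}
\subjclass[2020]{05E05 (52B20)}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Kundu, Raghavan, Sathish Kumar and Viswanath that the flagged skew Littlewood-Richardson coefficients are saturated. It uses no crystals and assumes no earlier saturation theorem, so the Knutson-Tao theorem is reproved along the way.
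\end{abstract}

\maketitle

\section{Introduction}

The saturation theorem of Knutson and Tao \cite{KT} says that a Littlewood-Richardson (LR) coefficient is positive as soon as it becomes positive after its three partitions are stretched by a common factor. Kushwaha, Raghavan and Viswanath \cite{KRV} extended it to flagged LR coefficients. Kundu, Raghavan, Sathish Kumar and Viswanath \cite{KRSV} then extended it to the \emph{flagged skew LR coefficients}, which also include the skew coefficients of Zelevinsky \cite{Z}.

The proof in \cite{KRSV} has three layers. A tableau rule is obtained by decomposing a set of flagged tableaux into Demazure crystals. The resulting polytope is identified with a face of a hive polytope of twice the size. Finally one invokes \cite{KRV}, where the argument of Knutson-Tao and Buch \cite{Buch} is adapted to such faces.

Our proof replaces these layers by three observations.
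\begin{enumerate}
\item The Bender-Knuth cancellation in Stembridge's proof of the LR rule \cite{St} respects flags. This gives the tableau rule directly.
\item The flag condition says that a certain sum of hive labels is as large as possible. So the flag needs no attention in the integrality argument.
\item A hive remains a hive when each label is raised by a small multiple of the dimension of the cell containing its node, in the subdivision into regions of linearity. This one formula replaces the hardest step of \cite{KT,Buch}, in which a region that can be raised is built piece by piece according to the shapes that occur.
\end{enumerate}

The skew hive model is due to \cite{KRSV}, where it is also remarked that one could work with it directly. The plan of maximizing a positive functional, first over a strictly concave border and then in the limit, is that of Knutson and Tao, and we follow Buch in carrying it out on hives. Two other treatments of integrality are close to ours in subject. Karzanov \cite{Kar} proves a sharper integrality theorem by deforming honeycombs (see Remark~\ref{rem:kar}). Moitra, Postnikov and Woodruff \cite[\S4.4]{MPW} give a concise proof of saturation for the ordinary LR coefficients, using the correspondences between Berenstein-Zelevinsky patterns, honeycombs and frameworks. None of these results or correspondences is needed below.

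\section{Preliminaries and statements of the theorems}

Fix $n\ge1$ and let $\mathcal P[n]$ be the set of partitions with at most $n$ parts. For $\lambda\in\mathcal P[n]$ write $\bar\lambda_i=\lambda_1+\dots+\lambda_i$, so that $\bar\lambda_0=0$ and $\bar\lambda_n=|\lambda|$. A \emph{flag} is a sequence of integers $1\le\Phi_1\le\dots\le\Phi_n=n$.

For $\mu,\gamma\in\mathcal P[n]$, let $\Tab(\mu/\gamma,\Phi)$ be the set of semistandard tableaux of shape $\mu/\gamma$ whose entries in row $j$ are at most $\Phi_j$, for every $j$. It is empty if $\gamma\not\subset\mu$. The \emph{weight} $\wt$ of a tableau or word is the vector of multiplicities of the letters $1,\dots,n$. The \emph{flagged skew Schur polynomial} \cite{RS} is
\[
s_{\mu/\gamma}(X_\Phi)=\sum_{T\in\Tab(\mu/\gamma,\Phi)}\bx^{\wt(T)}.
\]
The word $b_T$ lists the rows of $T$ from top to bottom, each row being read from right to left. We call $T$ \emph{$\lambda$-dominant} if $\lambda+\wt(u)$ is a partition for every prefix $u$ of $b_T$.

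The Demazure operators are $T_if=(x_if-x_{i+1}\,s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. Their product along a reduced word of the longest permutation $w_0\in\mathfrak S_n$ is denoted $T_{w_0}$.

\begin{definition}[\cite{KRSV}]
For $\lambda,\mu,\gamma\in\mathcal P[n]$ and a flag $\Phi$, the \emph{flagged skew LR coefficients} are defined by
\[
T_{w_0}\bigl(\bx^\lambda s_{\mu/\gamma}(X_\Phi)\bigr)=\sum_{\nu\in\mathcal P[n]}c^{\,\nu}_{\lambda,\,\mu/\gamma}(\Phi)\,s_\nu(x_1,\dots,x_n).
\]
\end{definition}

We shall quote two classical facts. First, put $\delta=(n-1,\dots,1,0)$ and $a_\beta=\det(x_i^{\beta_j})$. Then, for $\alpha\in\mathbb Z_{\ge0}^n$ and $\nu\in\mathcal P[n]$ \cite[Chapter II]{Mac},
\begin{equation}\label{eq:weyl}
T_{w_0}(\bx^\alpha)=a_{\alpha+\delta}/a_\delta,\qquad s_\nu=a_{\nu+\delta}/a_\delta .
\end{equation}
Second, for $1\le i<n$ there is an involution $\sigma_i$ on the semistandard tableaux of any skew shape which only turns some letters $i$ into $i+1$ and conversely, and which exchanges the multiplicities of these two letters. This is the \emph{Bender-Knuth involution} \cite{BK,St}: ignore the columns containing both letters, and in each row replace the remaining block $i^a(i+1)^b$ by $i^b(i+1)^a$.

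The following two theorems are the main results of \cite{KRSV}. The polytope in the first is defined in \S\ref{sec:hive}.

\begin{theorem}\label{thm:models}
Let $\lambda,\mu,\gamma,\nu\in\mathcal P[n]$ and let $\Phi$ be a flag. Then $c^{\,\nu}_{\lambda,\,\mu/\gamma}(\Phi)$ counts each of the following:
\begin{enumerate}
\item the $\lambda$-dominant tableaux of weight $\nu-\lambda$ in $\Tab(\mu/\gamma,\Phi)$;
\item the integral points of $\SHive(\lambda,\mu,\gamma,\nu,\Phi)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Saturation]\label{thm:main}
Let $\lambda,\mu,\gamma,\nu\in\mathcal P[n]$ and let $\Phi$ be a flag. If $c^{\,k\nu}_{k\lambda,\,k\mu/k\gamma}(\Phi)>0$ for some integer $k\ge1$, then $c^{\,\nu}_{\lambda,\,\mu/\gamma}(\Phi)>0$.
\end{theorem}

We prove the two parts of Theorem~\ref{thm:models} in \S\ref{sec:inv} and \S\ref{sec:hive}, and Theorem~\ref{thm:main} in \S\ref{sec:int}.

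\section{An involution on $\Tab(\mu/\gamma,\Phi)$}\label{sec:inv}

The argument of this section is Stembridge's \cite{St}, with the tableau read by rows as in \cite{Ga,ReS}. What we add is that it preserves the flag.

\begin{proof}[Proof of Theorem~\ref{thm:models}(1)]
By \eqref{eq:weyl},
\[
a_\delta\,T_{w_0}\bigl(\bx^\lambda s_{\mu/\gamma}(X_\Phi)\bigr)=\sum_{T\in\Tab(\mu/\gamma,\Phi)}a_{\lambda+\delta+\wt(T)} .
\]
A $\lambda$-dominant $T$ contributes $a_\delta\,s_{\lambda+\wt(T)}$. We must show that the other terms cancel.

Suppose $T$ is not $\lambda$-dominant, and let $u$ be the shortest prefix of $b_T$ such that $\lambda+\wt(u)$ is not a partition. The last letter of $u$ is $i+1$ for some $i\ge1$, and
\begin{equation}\label{eq:first}
\lambda_{i+1}+\wt(u)_{i+1}=\lambda_i+\wt(u)_i+1 .
\end{equation}
Let this letter come from the box $(r,c)$, in row $r$ and column $c$. We claim that every entry $i$ or $i+1$ of $T$ lies either
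\begin{center}
(a) in a row $\le r$ and a column $\ge c$, \quad or \quad (b) in a row $\ge r$ and a column $<c$.
\end{center}
Indeed, entries in rows $>r$ and columns $\ge c$ exceed $i+1$. Suppose an entry $\ge i$ lies in a row $<r$ and a column $<c$. Then the box $(r-1,c)$ belongs to the shape and contains $i$. Hence each $i+1$ in row $r$ and a column $\ge c$ has an $i$ directly above it. Write $u=u'u''$, where $u''$ starts at the first $i$ read in row $r-1$. Then $u''$ contains at least as many letters $i$ as $i+1$. Since $\lambda+\wt(u')$ is a partition, this contradicts \eqref{eq:first} and proves the claim.

Entries of type (a) are read in $u$, and entries of type (b) are read after $u$. Form $T^*$ by applying $\sigma_i$ to the part of $T$ in columns $<c$. Only entries of type (b) change. Such an entry lies in a row $r'\ge r$, and its new value is at most $i+1$. We have
\[
i+1\le\Phi_r\le\Phi_{r'},
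\]
and the entry in box $(r',c)$, if there is one, is at least $i+1$. Thus $T^*\in\Tab(\mu/\gamma,\Phi)$. As $u$ is still a prefix of $b_{T^*}$, the tableau $T^*$ is not $\lambda$-dominant and gives the same $i,r,c$. So $T^{**}=T$.

By \eqref{eq:first}, coordinates $i$ and $i+1$ of $\lambda+\delta+\wt(u)$ are equal, while $\sigma_i$ exchanges the multiplicities of $i$ and $i+1$ after $u$. Therefore $a_{\lambda+\delta+\wt(T^*)}=-a_{\lambda+\delta+\wt(T)}$, and the terms cancel.
\end{proof}

\section{The hive model}\label{sec:hive}

\subsection{Skew hives}
Take unit vectors $e,f$ in the plane at an angle of $120^\circ$. For $0\le i,j\le n$, place a \emph{node} $(i,j)$ at $ie+jf$. The convex hull of the nodes is a parallelogram $\Pi$. The \emph{grid lines}, which pass through the nodes parallel to $e$, $f$ or $e+f$, cut $\Pi$ into small equilateral triangles. A \emph{rhombus} is the union of two small triangles with a common side.

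A \emph{labelling} $h=(h_{ij})$ is a real function on the nodes, and its \emph{border} is its restriction to the boundary of $\Pi$. The \emph{content} of $h$ on a rhombus is the sum of the labels at the two obtuse vertices minus the sum at the two acute vertices. The rhombus is \emph{flat} for $h$ if the content is zero. We call $h$ a \emph{hive} if all its contents are non-negative. Explicitly, the contents are
\begin{align*}
\NE_{ij}&=h_{ij}+h_{i-1,j-1}-h_{i-1,j}-h_{i,j-1}&&(1\le i\le n,\ 1\le j\le n),\\
\SE_{ij}&=(h_{i-1,j}-h_{i-1,j-1})-(h_{i,j+1}-h_{ij})&&(1\le i\le n,\ 1\le j<n),\\
\VE_{ij}&=(h_{i,j-1}-h_{i-1,j-1})-(h_{i+1,j}-h_{ij})&&(1\le i<n,\ 1\le j\le n).
\end{align*}
Summing the first kind over rectangles, we get
\begin{equation}\label{eq:tele}
h_{ij}=h_{i0}+h_{0j}-h_{00}+\sum_{i'\le i,\;j'\le j}\NE_{i'j'}
=h_{i0}+h_{nj}-h_{n0}-\sum_{i'>i,\;j'\le j}\NE_{i'j'} .
\end{equation}
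In particular, the labels of a hive are bounded above and below in terms of its border.

Let $\SHive(\lambda,\mu,\gamma,\nu)$ be the polytope of hives with
\begin{equation}\label{eq:border}
h_{i0}=\bar\lambda_i,\qquad h_{0j}=\bar\gamma_j,\qquad h_{nj}=|\lambda|+\bar\mu_j,\qquad h_{in}=|\gamma|+\bar\nu_i .
\end{equation}
It is empty unless $|\lambda|+|\mu|=|\gamma|+|\nu|$.

\subsection{Flagged skew hives}
Let $\SHive(\lambda,\mu,\gamma,\nu,\Phi)$ be the face of this polytope on which $\NE_{ij}=0$ whenever $i>\Phi_j$. The following translation from tableaux is the usual one, as in \cite{KRSV}.

\begin{proof}[Proof of Theorem~\ref{thm:models}(2)]
To a filling $T$ of $\mu/\gamma$ with weakly increasing rows and weight $\nu-\lambda$, attach the labelling
\[
h_{ij}=\bar\lambda_i+\bar\gamma_j+\#\{\text{entries}\le i\text{ in rows}\le j\}.
\]
Then $\NE_{ij}$ is the number of letters $i$ in row $j$. By \eqref{eq:tele}, this is a bijection onto the integral labellings that satisfy \eqref{eq:border} and have all $\NE_{ij}\ge0$. Moreover, $T$ obeys the flag exactly when $\NE_{ij}=0$ for $i>\Phi_j$.

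We have $h_{ij}-h_{i,j-1}=\gamma_j+\#\{\text{entries}\le i\text{ in row }j\}$. So the inequalities $\SE_{ij}\ge0$ say that the columns of $T$ increase strictly. Similarly, $\VE_{ij}\ge0$ reads
\[
\lambda_i+\#\{\text{letters }i\text{ in rows}<j\}\ \ge\ \lambda_{i+1}+\#\{\text{letters }i+1\text{ in rows}\le j\}.
\]
In each row the letters $i+1$ are read before the letters $i$, so these inequalities together say that $T$ is $\lambda$-dominant. Now apply Theorem~\ref{thm:models}(1).
\end{proof}

Next we express the flag condition as a maximum. Put
\[
\omega_\Phi(h)=\sum_{j=1}^n h_{\Phi_j,\,j},\qquad m=\sum_{j=1}^n\bigl(\bar\lambda_{\Phi_j}+\bar\mu_j\bigr).
\]

\begin{lemma}\label{lem:flag}
Every $h\in\SHive(\lambda,\mu,\gamma,\nu)$ satisfies $\omega_\Phi(h)\le m$, with equality if and only if $h\in\SHive(\lambda,\mu,\gamma,\nu,\Phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tele} and \eqref{eq:border},
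\[
m-\omega_\Phi(h)=\sum_{j=1}^n\ \sum_{i'>\Phi_j,\;j'\le j}\NE_{i'j'} .
\]
Since $\Phi$ is weakly increasing, the contents that occur here are exactly those with $i'>\Phi_{j'}$.
\end{proof}

\section{Positive functionals attain their maxima at integral hives}\label{sec:int}

Two distinct rhombi \emph{overlap} if they share a small triangle. A hive is \emph{regular} if $2h(v)>h(v')+h(v'')$ for any three consecutive nodes $v',v,v''$ on a side of $\Pi$. We give two ways of deforming a labelling while fixing its border. The first does the work of the ``molting'' of \cite{KT} and the ``increasable subsets'' of \cite{Buch}.

\begin{lemma}\label{lem:raise}
Let $h$ be a regular hive with two overlapping flat rhombi. Then there is a nonzero labelling $d\ge0$ with zero border such that $h+td$ is a hive for all small $t>0$.
\end{lemma}

\begin{proof}
Extend $h$ to $\Pi$ so that it is affine on each small triangle. The rhombus inequalities say that this function is concave. If $\ell$ is an affine function agreeing with $h$ on a small triangle, then $\ell\ge h$ on $\Pi$. So $F=\{x\in\Pi:\ell(x)=h(x)\}$ is convex, and it contains every small triangle whose interior it meets. Hence $F$ is a convex polygon with sides along grid lines. Such polygons are called \emph{flatspaces}. Every node, and every flat rhombus, lies in a flatspace.

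For a node $v$, consider the segments in $\Pi$ with midpoint $v$ on which $h$ is affine. Let $d(v)\in\{0,1,2\}$ be the dimension of the span of their directions. Regularity gives $d=0$ on the border. Two overlapping flat rhombi form a trapezium on which $h$ is affine, and $d\ge1$ at the midpoint of its long side. So $d\ne0$.

Let $F$ be any flatspace containing $v$. On each of the segments just considered, $\ell-h$ is affine, non-negative and zero at the midpoint, so it vanishes. These segments are therefore exactly the segments in $F$ with midpoint $v$. It follows (see Figure~\ref{fig:d}) that
\begin{equation}\label{eq:d}
d(v)=2-\#\{\text{sides of }F\text{ containing }v\}.
\end{equation}

Now let $R$ be a flat rhombus, contained in the flatspace $F$. Of the three grid lines through an obtuse vertex of $R$, one cuts $R$ in half and the other two run along sides of $R$. So a side of $F$ that contains an obtuse vertex of $R$ contains just one, and it contains an acute vertex too. By \eqref{eq:d}, the content of $d$ on $R$ is non-negative. On all other rhombi the content of $h$ is positive. Hence $h+td$ is a hive for small $t>0$.
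\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1cm,0cm)},y={(0.5cm,0.866cm)}]
\draw[gray] (0,1)--(3,1) (1,0)--(1,2) (2,0)--(2,2) (1,0)--(0,1) (2,0)--(0,2) (3,0)--(1,2);
\draw[thick] (0,0)--(3,0)--(3,1)--(2,2)--(0,2)--cycle;
\foreach \xa/\xb/\xd in {0/0/0,1/0/1,2/0/1,3/0/0,0/1/1,1/1/2,2/1/2,3/1/0,0/2/0,1/2/1,2/2/0}
  \node[fill=white,circle,inner sep=1pt] at (\xa,\xb) {$\xd$};
\end{tikzpicture}
\caption{The labelling $d$ on a flatspace.}\label{fig:d}
\end{figure}

The second deformation corresponds to the acyclic graph argument of \cite{Buch}. We obtain it by counting equations, as one does for network flows.

\begin{lemma}\label{lem:count}
Let $M$ be a set of pairwise non-overlapping rhombi. Suppose some non-integral labelling $h$ has integral border and is flat on $M$. Then some nonzero labelling $g$ has zero border and is flat on $M$.
\end{lemma}

\begin{proof}
Tile $\Pi$ by the rhombi of $M$ and the remaining small triangles, and call the sides of the tiles \emph{edges}. Attach an unknown $y(vw)=-y(wv)$ to each edge $vw$. Going counterclockwise around each tile, write down the following equations. For a triangle, the three unknowns sum to zero. For a rhombus, each of the two pairs of opposite unknowns sums to zero. A solution sums to zero around every tile, so it has the form $y(vw)=g(w)-g(v)$ for a labelling $g$. The solutions are thus exactly the differences of labellings that are flat on $M$.

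Call $vw$ \emph{fractional} if $h(w)-h(v)\notin\mathbb Z$. Since the edges connect all the nodes, fractional edges exist. None of them is on the boundary. Set the unknowns of all other edges to zero, and discard the equations that become empty. Each remaining equation has at least two unknowns, because the differences of $h$ solve the original system, and a sum with just one non-integral term is not zero. Each remaining unknown occurs in exactly two equations, one for each adjacent tile, with opposite signs.

So there are at most as many equations as unknowns, and the equations add up to $0=0$. Hence there is a nonzero solution. The corresponding labelling is constant on the border, and subtracting this constant gives $g$.
\end{proof}

We can now prove the form of the Knutson-Tao integrality theorem that we need.

\begin{proposition}\label{prop:int}
Let $h^0$ be a hive with integral border, and let $\omega$ be a linear combination of the labels with non-negative coefficients. Then there is an integral hive $h$ with the same border as $h^0$ and with $\omega(h)\ge\omega(h^0)$.
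\end{proposition}

\begin{proof}
The labelling $q_{ij}=-(i^2-ij+j^2)$ has all contents equal to $1$ and is a regular hive. For $0<\varepsilon\le1$, let $P_\varepsilon$ be the set of hives with the same border as the hive $h^0+\varepsilon q$. All of these are regular. By \eqref{eq:tele}, the sets $P_\varepsilon$ are compact and uniformly bounded. Number the nodes $v_1,\dots,v_N$, and choose $h^\varepsilon\in P_\varepsilon$ so that
\[
\bigl(\omega(h^\varepsilon),\,h^\varepsilon(v_1),\dots,h^\varepsilon(v_N)\bigr)
\]
is lexicographically largest. Let $M_\varepsilon$ be the set of flat rhombi of $h^\varepsilon$.
\begin{enumerate}
\item[(i)] No two rhombi of $M_\varepsilon$ overlap. Otherwise Lemma~\ref{lem:raise} gives a larger element $h^\varepsilon+td$ of $P_\varepsilon$.
\item[(ii)] No nonzero labelling $g$ has zero border and is flat on $M_\varepsilon$. Otherwise both of $h^\varepsilon\pm tg$ lie in $P_\varepsilon$ for small $t>0$, and one of them is larger than $h^\varepsilon$.
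\end{enumerate}
Let $\varepsilon\to0$ along a sequence for which $M_\varepsilon$ is a fixed set $M$ and $h^\varepsilon$ converges. The limit $h$ is a hive with the same border as $h^0$, and it is flat on $M$. By (i), (ii) and Lemma~\ref{lem:count}, it is integral. Finally, $\omega(h^\varepsilon)\ge\omega(h^0+\varepsilon q)$ gives $\omega(h)\ge\omega(h^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:models}(2), the polytope $\SHive(k\lambda,k\mu,k\gamma,k\nu,\Phi)$ has a point. Dividing it by $k$ gives $h^0\in\SHive(\lambda,\mu,\gamma,\nu,\Phi)$, and $\omega_\Phi(h^0)=m$ by Lemma~\ref{lem:flag}. Proposition~\ref{prop:int} provides an integral $h\in\SHive(\lambda,\mu,\gamma,\nu)$ with $\omega_\Phi(h)\ge m$. By Lemma~\ref{lem:flag} again, $h$ lies in $\SHive(\lambda,\mu,\gamma,\nu,\Phi)$. Hence $c^{\,\nu}_{\lambda,\,\mu/\gamma}(\Phi)>0$ by Theorem~\ref{thm:models}(2).
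\end{proof}

\begin{remark}\label{rem:kar}
Karzanov's theorem \cite[Theorem 1.2]{Kar} makes a hive integral while keeping its differences on integral boundary edges and on integral small triangles. By \eqref{eq:tele}, the labels on the rhombi flattened by $\Phi$ are integers. So his theorem could also be cited for the last step, at the cost of the longer honeycomb argument that proves it.
\end{remark}

\end{document}
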